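\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[height=8.8in,width=6.45in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\tw}{\mathrm{t}}

\title{\bf Integrated correlators with a Wilson line in $\mathcal N=2$\\ quiver gauge theories at all orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
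We study the integrated correlator of two moment map operators and a half-BPS Wilson line in the $\mathbb Z_M$ orbifolds of $\mathcal N=4$ super Yang--Mills. For $M=2$, where it is known at planar and next-to-planar order, we derive its $1/N^4$ term for arbitrary 't Hooft coupling $\lambda$. We then determine the leading strong-coupling behaviour at every order in $1/N$ and for every $M$. The coefficient of $N^{-2h}$ is $c_h\lambda^{3h/2}$, where $c_h$ is a rational number fixed by Hodge integrals over the moduli space of curves with a $\mathbb Z_M$ bundle. The same formula gives the Wilson loop at finite mass. We evaluate it up to $h=3$ and obtain the zero-instanton part of the $\mathbb Z_2$ correlator at fixed Yang--Mills coupling through order $N^{-3/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric localization \cite{Pestun} gives access to a few dynamical quantities of four-dimensional superconformal theories at any value of the coupling. Among them are integrated correlators, which arise as mass derivatives of observables on $\mathbb S^4$ and constrain the corresponding unintegrated correlators \cite{BCPW}.

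When the observable is a half-BPS Wilson loop $W$, two mass derivatives give the two-point function of moment map operators in the presence of the line,
\begin{equation}
\partial_m^2\log\langle W\rangle\big|_{m=0}=\int d^4x_1\,d^4x_2\;\hat\mu(x_1,x_2)\,\langle\mathcal O_2(x_1)\mathcal O_2(x_2)\rangle_W\,,
\end{equation}
with a measure $\hat\mu$ fixed by symmetry \cite{PRW,Measure}. In $\mathcal N=4$ super Yang--Mills (SYM) this quantity is known at finite $N$, and its large-$N$ expansion at fixed Yang--Mills coupling describes the scattering of gravitons off a long string \cite{PRW}.

Less is known for the $\mathcal N=2$ quiver theories dual to strings on $\mathrm{AdS}_5\times\mathbb S^5/\mathbb Z_M$ \cite{KS}. For $M=2$, Pini \cite{Pini} obtained the planar and next-to-planar terms exactly in $\lambda$ and found, partly numerically, that the latter behaves as $-\lambda^{3/2}/(128N^2)$ at strong coupling. Subleading terms at the same order in $1/N$ were given in \cite{DPV}. Coincident Wilson lines were studied in \cite{DLP1}, and an analytic strong-coupling method for planar correlators of twisted lines appeared in \cite{DLP2}. Planar quivers with unequal couplings were solved in \cite{BBKLP}. To our knowledge, no term of the $\mathbb Z_2$ correlator beyond $1/N^2$ has been computed. Such terms are needed at fixed Yang--Mills coupling, where $\lambda^3/N^4$ is of the same order as the planar correction $\zeta(3)/\lambda$.

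In this article we go beyond that order in two ways. For $M=2$ we derive the $1/N^4$ term at any coupling, eq.~\eqref{I2}. For every $M$ we find the leading strong-coupling term at all orders in $1/N$, eq.~\eqref{main}. The second result holds at finite mass, so it also covers the integrated correlators with more than two moment maps.

Our method builds on the work of Beccaria, Korchemsky and Tseytlin \cite{BKT2} on the \emph{massless} $\mathbb Z_2$ theory (see \cite{BKlong} for longer quivers). They linearized the interaction, expressed the resulting graphs through the resolvent of a Bessel operator, and identified the double scaling limit in $\lambda^{3/2}/N^2$. We also use the Wiener--Hopf description of the edge of the planar $\mathcal N=2^*$ distribution \cite{CGZ}, and the general relation between matrix-model graphs and intersection theory \cite{Eynard,DOSS}. The new step is the observation that, for any mass, the Wiener--Hopf factors of the quiver are the series that appear in Chiodo's formula \cite{Chiodo}. This allows all graphs to be summed.

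The article is organized as follows. Section~\ref{sec2} introduces the matrix model and its Feynman rules. Section~\ref{sec3} contains the finite-coupling results for $M=2$, and Section~\ref{sec4} the strong-coupling analysis at all orders. We conclude in Section~\ref{sec5}. Proofs of identities and details of the expansions are collected in two appendices.

\section{The $\mathbb Z_M$ quiver gauge theory}\label{sec2}

The theory has $M$ gauge groups $SU(N)$, labelled by $I\in\mathbb Z_M$, and a bifundamental hypermultiplet between adjacent nodes. All couplings equal $g$, and $\lambda=g^2N$. The case $M=1$ is $\mathcal N=4$ SYM. As usual, the $1/N$ expansion is the formal expansion around the one-cut saddle point, without instantons. Large-$\lambda$ expansions are asymptotic series, which we differentiate term by term.

\subsection{The mass deformed matrix model}

We give the same mass $m$ to all hypermultiplets. Localization on the unit sphere yields
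\begin{equation}\label{Z}
\mathcal Z=\int\prod_I da_I\;\ee^{-\frac{2N}{\lambda}\sum_I\tr a_I^2}\,\prod_I\prod_{i,j}\frac{H\big(\frac{a_{I,i}-a_{I,j}}{2\pi}\big)}{H\big(\frac{a_{I,i}-a_{I+1,j}}{2\pi}+m\big)}\,,
\end{equation}
where
\begin{equation}
\log H\Big(\frac{x}{2\pi}\Big)=\int_0^\infty\frac{dt}{t}\,\frac{1-\cos xt-x^2t^2/2}{2\sinh^2\pi t}\,.
\end{equation}
The Wilson loop and the integrated correlator are
\begin{equation}
\cW=\frac1N\big\langle\tr\ee^{a_I}\big\rangle=\sum_{h\ge0}\frac{\cW^{(h)}}{N^{2h}}\,,\qquad
\cI_{\mathbb Z_M}=\frac12\,\partial_m^2\log\cW\Big|_{m=0}=\sum_{h\ge0}\frac{\cI^{(h)}}{N^{2h}}\,.
\end{equation}
For $M=2$ this is the observable of \cite{Pini}.\footnote{For $M>2$ the determinant in \eqref{Z} has a term linear in $m$, which we keep. It is absent from the determinant symmetrized under $m\to-m$ that is used in \cite{DLP2}. The two agree for $M\le2$.} The Wilson loop is even in $m$, and we write $\mu=m^2$. The symmetry $a_I\to-a_{-I}$ allows us to replace $\ee^{a_I}$ by $\cosh a_I$.

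Up to a constant, the ratio of $H$-functions is $\ee^{-S_{\rm int}}$, with
\begin{equation}\label{Sint}
S_{\rm int}=\sum_{\alpha=0}^{M-1}\int_0^\infty\frac{dt}{t}\,\sigma_\alpha(t)\,\Big|\frac1{\sqrt M}\sum_I\ee^{-\frac{2\pi i\alpha I}{M}}\tr\ee^{ita_I}\Big|^2,\qquad
\sigma_\alpha(t)=\frac{\sin^2\big(\frac{\pi\alpha}{M}-\pi mt\big)}{\sinh^2\pi t}\,.
\end{equation}
From now on we integrate over all Hermitian matrices. The double pole of $\sigma_{\alpha\neq0}$ at $t=0$ forces their traces to be equal. The common trace only multiplies $\cW$ by $\ee^{\lambda/(8MN^2)}$, which affects neither $\cI_{\mathbb Z_M}$ nor the leading strong-coupling terms.

\subsection{Properties of the theory at large $N$}

We add a source $\epsilon N\sum_I\tr\cosh a_I$ and write $\ee^{-S_{\rm int}}$ as the average of $\exp\sum_I\tr\phi_I(a_I)$ over Gaussian fields with covariance
\begin{equation}\label{HS}
\langle\phi_I(x)\phi_J(x')\rangle_0=-\frac1M\sum_\alpha\ee^{-\frac{2\pi i\alpha(I-J)}{M}}\int_{-\infty}^{\infty}\frac{dt}{|t|}\,\sigma_\alpha(t)\,\ee^{it(x-x')}\,.
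\end{equation}
At the saddle point each node is a one-matrix model with the even potential
\begin{equation}
V(x)=\frac{2x^2}{\lambda}-\epsilon\cosh x+2\int_0^\infty\frac{dt}{t}\,\sigma_0(t)\,\hat\rho(t)\cos tx\,,
\end{equation}
where $\hat\rho$ is the Fourier transform of the eigenvalue density, supported on $[-L,L]$.

To a function $\phi$ we associate two functions of $s=2\ee^{u/2}$,
\begin{equation}
f_\pm[\phi]=\se[\phi]\pm\so[\phi]=\frac{s}{2\pi}\int_0^\pi d\vartheta\,(\cos\vartheta\pm1)\,\phi'(s\cos\vartheta)\,.
\end{equation}
In particular $f_\pm[\ee^{itx}]=\frac{st}{2}(-J_1\pm iJ_0)(st)$ and $f_\pm[\cosh]=\frac s2I_1(s)\equiv w$. Primes on functions of $u$ denote $\partial_u$. Let $U=\se[V]$, let $u(\xi)$ be the solution of the planar string equation $U(u)=\xi$, and set $u_k=\partial_\xi^ku|_{\xi=1}$. The planar solution is then
\begin{equation}\label{planar}
L=2\ee^{u_0/2},\qquad \hat\rho(t)=\int_{-\infty}^{u_0}du\,U'\,J_0(st)\,,\qquad \cW^{(0)}=\int_{-\infty}^{u_0}du\,U'\,I_0(s)\,.
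\end{equation}

The fluctuations of $\phi_I$ interact through the cumulants of the one-matrix model,
\begin{equation}
\log\langle\ee^{\tr\phi}\rangle_V=\sum_{h\ge0,\,n\ge1}\frac{N^{2-2h-n}}{n!}\,\cV_{h,n}[\phi]\,.
\end{equation}
The term $\cV_{0,1}$ is cancelled by the saddle-point condition. The term $\cV_{0,2}=\sum_\pm\int_0^L\frac{ds}{s}f_\pm^2$ corrects the covariance \eqref{HS}. Hence the propagator of $(f_+,f_-)$ in the sector $\alpha$ is the kernel, with respect to $ds/s$, of
\begin{equation}\label{prop}
\mathcal G_\alpha=-\cK_\alpha(1+\Pi\cK_\alpha)^{-1},\qquad \cK_\alpha=\int_{-\infty}^\infty\frac{dt}{|t|}\,\sigma_\alpha(t)\,|t\rangle\langle t|\,,
\end{equation}
where $|t\rangle=(f_+,f_-)[\ee^{itx}]$ and $\Pi$ projects on $s<L$.

For the remaining vertices we use the known structure of the one-cut model \cite{ACKM,Eynard}. If $2h-2+n>0$, then $\cV_{h,n}$ is $u_1^{2h-2+n}$ times a polynomial in the derivatives $f_\pm^{(k)}$ and $u_1U^{(k+1)}$ at $u=u_0$. When both are assigned degree $k$, this polynomial has degree $3h-3+n$. Its top-degree part is one copy of the Witten--Kontsevich model for each endpoint:
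\begin{equation}\label{KW}
\cV^{\rm top}_{h,n}=2^{h-1}u_1^{2h-2+n}\sum_\pm\sum_{j\ge0}\frac1{j!}\int_{\Mb_{h,n+j}}\prod_{i=1}^n\Big(\sum_kf_\pm^{(k)}\psi_i^k\Big)\prod_{i=n+1}^{n+j}T(\psi_i)\,,
\end{equation}
with $T(\psi)=-u_1\sum_{k\ge2}U^{(k)}\psi^k$. Here $\Mb_{h,n}$ is the moduli space of stable curves and $\psi_i$ are its cotangent classes. The normalization can be checked on the vertices \eqref{vertices}.

For $h\ge1$, $\cW^{(h)}$ is therefore a finite sum over connected graphs of total genus $h$ with one external leg. The leg carries the dressed source $\tilde w=(1+\cK_0\Pi)^{-1}w$.

\section{The large-$N$ expansion of the integrated correlator $\cI_{\mathbb Z_2}$}\label{sec3}

In this section $M=2$ and $y=\sqrt\lambda$. To first order in $\mu$, the untwisted and twisted symbols are
\begin{equation}
\sigma^\un=\mu\,\omega\,,\qquad \sigma^\tw=\frac1{\sinh^2\pi t}-\mu\,\omega\,,\qquad \omega=\frac{\pi^2t^2}{\sinh^2\pi t}\,.
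\end{equation}
Both are even in $t$, so $\se$ and $\so$ do not mix. Their propagators are the kernels, with respect to $du$, of $G=-K_\ell(1+\Pi K_\ell)^{-1}$, where
\begin{equation}
K_\ell(u,u')=\frac{ss'}2\int_0^\infty dt\,t\,\sigma(t)\,J_\ell(st)J_\ell(s't)
\end{equation}
and $\ell=1$ for $\se$, $\ell=0$ for $\so$. We need $G_{kl}=\partial_u^k\partial_{u'}^lG$ at $u=u'=u_0$ for $k+l\le2$. Appendix~\ref{appA} shows that these are all determined by the Bessel determinant, through $P\equiv G_{00}=-\partial_{u_0}\log\det(1+\Pi K_\ell)$:
\begin{subequations}\label{Gid}
\begin{gather}
G_{01}=\tfrac12(P'-P^2)\,,\qquad G_{02}=G_{01}'-PG_{01}-G_{11}\,,\label{Gid1}\\
G_{11}=\tfrac13P^3-PP'+\tfrac14P''+Y\,,\qquad 2Y'-3Y=P'^2-\tfrac12P^2-\tfrac14P''+\tfrac12P'-\tfrac{1-\ell^2}4P\,.\label{Gid2}
\end{gather}
\end{subequations}
Here $Y$ is the solution that is a power series in $L^2$. We denote the four propagators by $E^{\un},E^{\tw}$ (for $\se$) and $O^{\un},O^{\tw}$ (for $\so$), omit the subscript $00$, and set
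\begin{equation}
O_{kl}=O^\un_{kl}+O^\tw_{kl}\,,\qquad \Sigma_{kl}=E^\un_{kl}+E^\tw_{kl}+O_{kl}\,.
\end{equation}

\subsection{The planar and next-to-planar terms}

We write $\log\mathcal Z=\sum_hN^{2-2h}F_h$, so that $\cW^{(h)}=\frac12\partial_\epsilon F_h|_{\epsilon=0}$. At $\mu=0$, eq.~\eqref{planar} gives $\hat\rho=\hat\rho_0+\epsilon\hat\rho_1+\dots$, with
\begin{equation}
\hat\rho_0=\frac{2J_1(yt)}{yt}\,,\qquad \hat\rho_1=-\frac{yt\,[I_0(y)J_1(yt)-tI_1(y)J_0(yt)]}{2(1+t^2)}\,.
\end{equation}
Since $\partial_\mu F_0=-2\int\frac{dt}t\,\omega\hat\rho^2$ and $\cW^{(0)}=2I_1(y)/y$, we recover the planar term of \cite{Pini},
\begin{equation}\label{I0}
\cI^{(0)}=-\frac{y}{I_1(y)}\int_0^\infty\frac{dt}t\,\omega\,\hat\rho_0\,\hat\rho_1\,.
\end{equation}

To the order we need, $U=s^2/\lambda-\epsilon w-\mu p-\mu\epsilon q$, where
\begin{equation}
p=s\int_0^\infty dt\,\omega\,J_1(st)\,\hat\rho_0(t)\,,\qquad q=s\int_0^\infty dt\,\omega\,J_1(st)\,\hat\rho_1(t)\,.
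\end{equation}
We regard $w,p,q$ as functions of $\xi$ by setting $s=y\sqrt\xi$. For any function of $\xi$, a subscript $k$ denotes $\partial_\xi^k$ at $\xi=1$. Lagrange inversion gives
\begin{equation}\label{uxi}
u(\xi)=\log\frac{\lambda\xi}4+\mu\,\delta(\xi)+\epsilon\,\frac\lambda4\,\cW^{(0)}\big[d(\xi)+\mu\,\dot d(\xi)\big]+\dots,
\end{equation}
where $\cW^{(0)}$ includes its $O(\mu)$ term and
\begin{equation}
\delta=\frac p\xi\,,\qquad d=\frac{I_1(y\sqrt\xi)}{\sqrt\xi\,I_1(y)}\,,\qquad \dot d=\frac{q-\cI^{(0)}w}{\xi\,w_0}+\partial_\xi(p\,d)\,.
\end{equation}
With $\theta=\lambda\partial_\lambda$, these satisfy (see Appendix~\ref{appA})
\begin{equation}\label{dinit}
\delta_1=\tfrac12(\theta-1)p_0\,,\qquad \dot d_0=\theta p_0\,,\qquad \dot d_1=\theta\big(\cI^{(0)}+\delta_1\big)+d_1\delta_1\,.
\end{equation}

The genus-one free energy is that of two one-matrix models plus the Gaussian determinant, $F_1=\frac16\log u_1+\frac12\int^{u_0}\Sigma\,du$. Therefore
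\begin{equation}\label{W1}
\frac{\cW^{(1)}}{\cW^{(0)}}=\frac\lambda{48}\Big[\frac{d_1+\mu\dot d_1}{u_1}+3\Sigma\,(1+\mu\dot d_0)\Big]\,,
\end{equation}
and the next-to-planar term takes the compact form
\begin{equation}\label{I1}
\cI^{(1)}=\frac{\lambda}{48}\Big[\theta\big(\cI^{(0)}+\delta_1+3p_0\Sigma\big)+3\,\partial_\mu\Sigma\Big]_{\mu=0,\;L=y}\,,
\end{equation}
where $\partial_\mu$ is taken at fixed $L$.\footnote{At weak coupling this gives $-\frac{3\zeta(3)}{32\pi^2}\lambda^2+\frac{\pi^2\zeta(3)+55\zeta(5)}{256\pi^4}\lambda^3+\dots$. These terms agree with eq.~(3.14) of \cite{Pini} once the factor 2 in the definition (2.12) of that paper is restored in its eq.~(3.13).}

\subsection{The next-to-next-to-planar term $\cI^{(2)}$}

At genus two the Feynman rules give
\begin{equation}\label{F2graphs}
F_2=2\cV_{2,0}+\sum_I\Big\langle\frac{\cV_{0,4}}{24}+\frac{\cV_{1,2}}2\Big\rangle+\frac12\Big\langle\Big[\sum_I\Big(\frac{\cV_{0,3}}6+\cV_{1,1}\Big)\Big]^2\Big\rangle\,,
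\end{equation}
where $\cV_{2,0}$ is the genus-two free energy of one node. The vertices are derived in Appendix~\ref{appA}. In terms of the sum and difference of the two nodes, divided by $\sqrt2$, the square bracket equals
\begin{equation}
\frac1{6\sqrt2}\Big[u_1\big(\se_\un^3+3\se_\un(\se_\tw^2+\so_\un^2+\so_\tw^2)+6\se_\tw\so_\un\so_\tw\big)+u_1\se_\un'+\frac{u_2}{u_1}\se_\un\Big]\,.
\end{equation}
Wick's theorem then yields
\begin{align}\label{F2}
F_2={}&\frac{u_4}{144u_1^2}-\frac{7u_2u_3}{240u_1^3}+\frac{u_2^3}{45u_1^4}+\Big(\mathsf A-\frac1{1440}\Big)u_1^2+\Big(\mathsf B-\frac1{240}\Big)u_2\nonumber\\
&+\Big(\mathsf C-\frac1{240}\Big)\frac{u_3}{u_1}+\Big(\mathsf D+\frac1{480}\Big)\frac{u_2^2}{u_1^2}\,,
\end{align}
with the following functions of $u_0$ and $\mu$:
\begin{align}\label{ABCD}
\mathsf A={}&\frac{\Sigma\,\Sigma_{01}}4-\frac{O^2}{16}+\frac1{24}\Big(2\Sigma_{02}+\Sigma_{11}-O_{01}-\frac O4\Big)+\frac{E^\un_{11}+6\Sigma E^\un_{01}+9\Sigma^2E^\un}{144}\nonumber\\
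&+\frac1{24}\Big[(E^\un)^3+3E^\un\big((E^\tw)^2+(O^\un)^2+(O^\tw)^2\big)+6E^\tw O^\un O^\tw\Big]\,,\\
\mathsf B={}&\frac{\Sigma^2}{16}+\frac{4\Sigma_{01}-O}{24}+\frac{E^\un_{01}+3\Sigma E^\un}{72}\,,\qquad \mathsf C=\frac\Sigma{24}\,,\qquad \mathsf D=\frac{E^\un}{144}-\frac{\Sigma}{24}\,.\nonumber
\end{align}

The source $\epsilon$ enters $F_2$ only through $u_0,\dots,u_4$. We define
\begin{equation}
F_{2,k}=\frac{\partial F_2}{\partial u_k}\,,\qquad \dot F_{2,k}=\frac{\partial^2F_2}{\partial u_k\,\partial\mu}+\sum_{l=0}^4\frac{\partial^2F_2}{\partial u_k\,\partial u_l}\,\delta_l\,,
\end{equation}
evaluated at $\mu=0$, $L=y$ and $(u_1,u_2,u_3,u_4)=(1,-1,2,-6)$. Using \eqref{uxi} and \eqref{W1} in the expansion of $\log\cW$, we obtain
\begin{equation}\label{I2}
\boxed{\;\cI^{(2)}=\frac\lambda8\sum_{k=0}^4\big(\dot F_{2,k}\,d_k+F_{2,k}\,\dot d_k\big)-\frac\lambda{48}\,(d_1+3\Sigma)\,\cI^{(1)}\;}
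\end{equation}
This expression holds for any value of the 't Hooft coupling. Its strong-coupling expansion, carried out in Appendix~\ref{appB}, is
\begin{equation}\label{I2strong}
\cI^{(2)}\underset{\lambda\to\infty}{\sim}\frac{\lambda^3}{368640}-\frac{31\,\lambda^{5/2}}{245760}+O(\lambda^2)\,.
\end{equation}

\section{Strong coupling evaluation at all orders in $1/N$}\label{sec4}

We now return to arbitrary $M$ and fixed real $m$, and set $\nu=1+im$ and $v=L/2$.

\subsection{The Wiener--Hopf problem}

The vertices only involve the region near $s=L$. We set $x=L-s$ and take $L\to\infty$, so that $\partial_u\to-v\,\partial_x$. By the large-argument form of the Bessel functions, the $+-$ block of $\cK_\alpha$ oscillates rapidly and drops out. The $++$ block becomes convolution on the half-line $x>0$ with symbol $\sigma_\alpha$. The $--$ block is its mirror image.

At $t=iz$, with $\tau=\alpha/M$, we have
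\begin{equation}
1+\sigma_\alpha=\frac{\sin\pi(\bar\nu z+\tau)\,\sin\pi(\nu z-\tau)}{\sin^2\pi z}=\frac1{R_\alpha(z)\,R_{M-\alpha}(-z)}\,,
\end{equation}
where, by the reflection formula,
\begin{equation}
R_\alpha(z)=\frac{\Gamma(\bar\nu z+\tau)\,\Gamma(\nu z+1-\tau)}{z\,\Gamma(z)^2}\;\bar\nu^{\,\frac12-\tau-\bar\nu z}\,\nu^{\,\tau-\frac12-\nu z}\,.
\end{equation}
This function is analytic and nonzero for $\operatorname{Re}z>0$, and it tends to 1 at infinity. Moreover $R_M=R_0$ and $R_0(0)=(1+m^2)^{-1/2}$. The Wiener--Hopf inversion formula reads
\begin{equation}\label{WH}
\int_0^\infty dx\,\ee^{-zx}\,\big[(1+\cK_\alpha)^{-1}\ee^{-z'x}\big]=\frac{R_\alpha(z)R_{M-\alpha}(z')}{z+z'}\,,
\end{equation}
up to the relabelling $\alpha\to M-\alpha$, which is immaterial because $\alpha$ is summed over.

The double pole of the twisted symbols does not spoil this limit. Since $\cK_\alpha\ge0$,
\begin{equation}
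-\langle\chi|\mathcal G_\alpha|\chi\rangle=\min_{\eta=\Pi\eta}\big[\|\eta\|^2+\langle\chi-\eta|\cK_\alpha|\chi-\eta\rangle\big]\,.
\end{equation}
Trial functions of fixed support in $x$ with $\int dx\,(\chi-\eta)=0$ cancel the pole and bound this quantity from above by its half-line value. Replacing $\sigma_\alpha$ by a smaller regular symbol bounds it from below. The lower bound tends to the same value when the regulator is removed, because $\log(1+\sigma_\alpha)$ is integrable.

Derivatives at $x=0$ are read off from the large-$z$ expansion of Laplace transforms. For any function $f$, the series $\sum_k(-\partial_x)^kf(0)\,\psi^k$ is the expansion of $z\int dx\,\ee^{-zx}f$ at $z=-1/\psi$. We therefore need the Stirling series $\mathsf R_\alpha(\psi)$ of $R_\alpha(-1/\psi)$,
\begin{equation}\label{Rseries}
\log\mathsf R_\alpha(\psi)=-\sum_{k\ge1}\frac{\psi^k}{k(k+1)}\Big[\frac{B_{k+1}(\tau)}{\bar\nu^k}+\frac{B_{k+1}(1-\tau)}{\nu^k}-2B_{k+1}(0)\Big]\,,
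\end{equation}
where $B_k$ are the Bernoulli polynomials. The three ingredients of the graphs now follow from \eqref{WH}.

\paragraph{Propagators.} Since $\mathcal G_\alpha=(1+\cK_\alpha)^{-1}-1$ on the half-line and the measure is $dx/L$, the derivatives at the endpoint obey
\begin{equation}\label{edge}
\sum_{k,l}(\mathcal G^{++}_\alpha)_{kl}\,\frac{\psi^k\psi'^l}{v^{k+l}}\;\sim\;2v\;\frac{1-\mathsf R_\alpha(\psi)\,\mathsf R_{M-\alpha}(\psi')}{\psi+\psi'}\,.
\end{equation}
The $+-$ propagators are of lower order in $v$.

\paragraph{Background.} At $\epsilon=0$, eq.~\eqref{planar} implies that $\varphi=U'/s^2$ satisfies
\begin{equation}
\varphi(s)+\int_0^Lds'\,s'\int_0^\infty dt\,t\,\sigma_0(t)J_0(st)J_0(s't)\,\varphi(s')=\frac1\lambda\,,\qquad 2\int_0^Lds\,s\,\varphi=1\,.
\end{equation}
In the bulk $\varphi=1/[\lambda(1+m^2)]$, so $L\sim\sqrt{\lambda(1+m^2)}$, as found in \cite{BRZ}. Near the endpoint, \eqref{WH} with $z'=0$ shows that $\varphi$ has Laplace transform $R_0(z)R_0(0)/(\lambda z)$. Hence
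\begin{equation}\label{dilaton}
u_1\sim\frac1{\sqrt{1+m^2}}\,,\qquad v\,T(\psi/v)\sim\psi\,\big[1-\mathsf R_0(\psi)\big]\,.
\end{equation}

\paragraph{External leg.} Near the endpoint $w\sim vI_0(L)\,\ee^{-x}$. Thus $\tilde w$ has Laplace transform $vI_0(L)R_0(z)R_0(1)/(z+1)$, while \eqref{planar} gives $\cW^{(0)}\sim I_0(L)R_0(1)/(vu_1)$. Taking the ratio,
\begin{equation}\label{leg}
\frac1{\cW^{(0)}}\sum_k\tilde w^{(k)}\,\frac{\psi^k}{v^k}\;\sim\;v^2u_1\,\frac{\mathsf R_0(\psi)}{1-\psi}\,.
\end{equation}

\subsection{The sum over graphs}

Equations \eqref{edge}, \eqref{dilaton} and \eqref{leg} show that each unit of degree in a vertex brings one power of $v$. Only the parts \eqref{KW} therefore contribute at leading order, and all vertices of a graph sit at the same endpoint.

Consider a graph of genus $h$ with $n_E$ edges and vertices of type $(h_i,n_i)$. Then $\sum_i(h_i-1)=h-1-n_E$ and $\sum_in_i=2n_E+1$. Including a factor 2 for the choice of endpoint, its prefactor is
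\begin{equation}
2\,v^2u_1\,(2v)^{n_E}\prod_i2^{h_i-1}u_1^{2h_i-2+n_i}v^{3h_i-3+n_i}=(2v^3u_1^2)^h\sim\Big(\frac{\lambda^{3/2}\sqrt{1+m^2}}4\Big)^h .
\end{equation}
The sums over quiver nodes conserve $\alpha$ modulo $M$ at each vertex and leave a factor $1/M$ for each loop.

What remains is the integral of $1/(1-\psi)$ against a sum over stable graphs with $\mathbb Z_M$ weights, built from:
\begin{itemize}
\item a factor $M^{-\#\text{loops}}/|\mathrm{Aut}|$, and $\mathsf R_0(\psi)$ on the leg;
\item $[1-\mathsf R_\alpha(\psi)\mathsf R_{M-\alpha}(\psi')]/(\psi+\psi')$ on each edge of weight $\alpha$;
\item any number of insertions of $\psi[1-\mathsf R_0(\psi)]$ at each vertex.
\end{itemize}

This sum has a geometric meaning. Consider the moduli space of genus-$h$ curves $C$ with one marked point and a line bundle $\cL$ such that $\cL^{\otimes M}$ is trivial. Let $\Av$ be the push-forward to $\Mb_{h,1}$, normalized by $\Av[1]=1$. Let $\bE_\cL$ be the bundle with fibre $H^1(C,\cL)^\vee$. For trivial $\cL$ it is the Hodge bundle $\bE$, of rank $h$, and otherwise it has rank $h-1$. We write $\mathsf c_x=\sum_kx^k\mathsf c_k$ for the Chern polynomial.

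Chiodo's formula \cite{Chiodo} states that, for $k\ge1$,
\begin{equation}\label{Chiodo}
\ch_k(\bE_\cL)=\frac{(-1)^{k+1}}{(k+1)!}\Big[B_{k+1}(0)(\kappa_k-\psi^k)+\frac M2\sum_\alpha B_{k+1}\Big(\frac\alpha M\Big)\,j_{\alpha*}\frac{\psi'^k-(-\psi'')^k}{\psi'+\psi''}\Big]\,,
\end{equation}
where $j_\alpha$ is the boundary map for a node with monodromy $\alpha$, and $\psi',\psi''$ refer to its two branches. Its exponentiated form \cite[Sec.~2]{JPPZ} expresses $\Av[\mathsf c_x(\bE_\cL)]$ as exactly the graph sum above, with
\begin{equation}
\log\mathsf R_\alpha(\psi)=-\sum_{k\ge1}\frac{(x\psi)^k}{k(k+1)}\,B_{k+1}(\tau)\,.
\end{equation}
For a product of Chern polynomials the exponents add. Replacing $\cL$ by $\cL^{-1}$ replaces $\tau$ by $1-\tau$, and replacing it by the trivial bundle sets $\tau=0$. As $B_{k+1}(0)$ vanishes for even $k\geq2$, the three terms of \eqref{Rseries} correspond to $\mathsf c_{1/\bar\nu}(\bE_\cL)$, $\mathsf c_{1/\nu}(\bE_{\cL^{-1}})$ and $\mathsf c_{-1}(\bE)^2$. We conclude that, for all $h\ge1$,
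\begin{equation}\label{main}
\boxed{\;\frac{\cW^{(h)}}{\cW^{(0)}}\underset{\lambda\to\infty}{\sim}\Big(\frac{\lambda^{3/2}\sqrt{1+m^2}}4\Big)^h\mathcal H_h\,,\qquad
\mathcal H_h=\int_{\Mb_{h,1}}\frac{\mathsf c_{-1}(\bE)^2\,\Av\big[\mathsf c_{1/\bar\nu}(\bE_\cL)\,\mathsf c_{1/\nu}(\bE_{\cL^{-1}})\big]}{1-\psi}\;}
\end{equation}

The integrand is symmetric under $\nu\leftrightarrow\bar\nu$. Hence $\mathcal H_h$ is a polynomial with rational coefficients in
\begin{equation}
\varrho=\frac1\nu+\frac1{\bar\nu}=\frac2{\nu\bar\nu}=\frac2{1+m^2}\,.
\end{equation}
It follows that $\cI^{(h)}\sim c_h\lambda^{3h/2}$, with rational coefficients generated by
\begin{equation}\label{ch}
\sum_{h\ge1}c_hX^h=\partial_\mu\log\Big[1+\sum_{h\ge1}\Big(\frac{X\sqrt{1+\mu}}4\Big)^h\mathcal H_h\Big]_{\mu=0}\,.
\end{equation}

\subsection{The first three orders}

In Appendix~\ref{appA} we show that
\begin{align}\label{H123}
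\mathcal H_1&=\frac1{24}\Big(\frac\varrho{M^2}-1\Big)\,,\qquad
\mathcal H_2=\frac1{1152}+\frac{\varrho}{2880}\Big(1-\frac5{M^2}\Big)+\frac{\varrho^2}{1440M^4}\,,\nonumber\\
\mathcal H_3&=\frac1{2903040}\Big[-35+\varrho\Big(\frac{105}{M^2}-42\Big)+\varrho^2\Big(\frac{42}{M^2}-\frac{102}5-\frac{378}{5M^4}\Big)+\frac{20\varrho^3}{M^6}\Big]\,.
\end{align}
Taking the logarithm, we find
\begin{align}\label{logW}
\log\frac{\cW}{\cW^{(0)}}\sim{}&\frac{\lambda^{3/2}}{96N^2}\Big[\frac2{M^2\sqrt{1+m^2}}-\sqrt{1+m^2}\Big]+\frac{\lambda^3}{23040N^4}\Big[1-\frac1{M^4(1+m^2)}\Big]\nonumber\\
&+\frac{\lambda^{9/2}}{38707200N^6}\Big[\frac{7M^{-4}-17}{\sqrt{1+m^2}}+\frac{10}{M^6(1+m^2)^{3/2}}\Big]+\dots,
\end{align}
and therefore
\begin{equation}\label{c123}
c_1=-\frac{M^2+2}{192M^2}\,,\qquad c_2=\frac1{23040M^4}\,,\qquad c_3=\frac{17M^6-7M^2-30}{77414400\,M^6}\,.
\end{equation}

These results pass several checks.
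\begin{itemize}
\item For $M=1$ and $m=0$, Mumford's relation $\mathsf c_1(\bE)\mathsf c_{-1}(\bE)=1$ between Chern polynomials reduces \eqref{main} to $\exp[\lambda^{3/2}/(96N^2)]$ at all orders, in agreement with \cite{DG}.
\item For $M=2$ and $m=0$, the ratio to $\mathcal N=4$ SYM is $1-\frac{\lambda^{3/2}}{64N^2}+\frac{\lambda^3}{6144N^4}+\dots$, which is eq.~(1.16) of \cite{BKT2}.
\item Graphs without a leg give $F_h\sim2M(\lambda^{3/2}/4)^{h-1}$ times the integral of the numerator of \eqref{main} over $\Mb_h$. For $M=2$ and $m=0$, the classes of Appendix~\ref{appA} give $F_2\sim\lambda^{3/2}/1024$ and $F_3\sim-\lambda^3/1474560$. Both match eqs.~(1.11) and (1.12) of \cite{BKT2}, where the free energy is $-\log\mathcal Z$.
\item For $M=2$, $c_1=-1/128$ is the value of \cite{Pini}, and $c_2=1/368640$ agrees with \eqref{I2strong}, where the mass derivative was taken before the limit.
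\end{itemize}

\section{Conclusions}\label{sec5}

We have computed the $1/N^4$ term of the $\mathbb Z_2$ integrated correlator at arbitrary coupling, and the leading strong-coupling term of the $\mathbb Z_M$ correlator at every order in $1/N$. For $M=2$, the explicit results are
\begin{align}
\cI_{\mathbb Z_2}\underset{\lambda\to\infty}{\sim}\cI^{(0)}&+\frac1{N^2}\Big[-\frac{\lambda^{3/2}}{128}+\frac{8\log2-1}{512}\sqrt\lambda+\dots\Big]+\frac1{N^4}\Big[\frac{\lambda^3}{368640}-\frac{31\lambda^{5/2}}{245760}+\dots\Big]\nonumber\\
&+\frac1{N^6}\Big[\frac{103\,\lambda^{9/2}}{495452160}+\dots\Big]+O(N^{-8})\,.
\end{align}

Because $\cI^{(h)}=O(\lambda^{3h/2})$ for all $h\geq1$, genus $h$ first contributes at order $N^{-h/2}$ when $g$ is held fixed. Re-expanding with $\lambda=g^2N$, we obtain the complete zero-instanton part through order $N^{-3/2}$:
\begin{align}
\cI_{\mathbb Z_2}={}&\frac{g\sqrt N}2+\frac14-\frac{\pi^2}6+\frac1{\sqrt N}\Big[\frac3{16g}-\frac{g^3}{128}\Big]+\frac1N\Big[\frac{3(1+4\zeta(3))}{16g^2}+\frac{g^6}{368640}\Big]\nonumber\\
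&+\frac1{N^{3/2}}\Big[\frac{3(21+64\zeta(3))}{256g^3}+\frac{(8\log2-1)g}{512}-\frac{31g^5}{245760}+\frac{103g^9}{495452160}\Big]+\dots
\end{align}

Several questions remain open. We have not included instantons, which are not suppressed at fixed $g$, and we have not summed the series \eqref{ch} in closed form. It would also be interesting to understand \eqref{main} holographically. Its integrand has the form of a vertex in the equivariant Gromov--Witten theory of $[\mathbb C^2/\mathbb Z_M]\times\mathbb C^2$, with weights $(1+im,1-im,-1,-1)$ that obey the Calabi--Yau condition. This suggests a topological string description of the double scaling limit.

\appendix

\section{Mathematical identities}\label{appA}

\paragraph{The vertices.}
For a cut $[x_-,x_+]$, the deformation $V\to V-\varepsilon\phi$ moves the endpoints by $\partial_\varepsilon x_\pm=f_\pm\,\partial_\xi x_\pm$, with $f_\pm$ computed around the centre of the cut. The planar three-point function and the genus-one free energy are \cite{ACKM}
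\begin{equation}
\cV_{0,3}=\sum_\pm\frac{\pm2\,\partial_\xi x_\pm}{x_+-x_-}\,f_\pm^3\,,\qquad \cV_{1,0}=\frac1{24}\log\frac{\partial_\xi x_+\,\partial_\xi x_-}{(x_+-x_-)^2}+\text{const}\,.
\end{equation}
We differentiate with respect to $\varepsilon$ and then set $x_\pm=\pm2\ee^{u/2}$. With $\partial_\xi=u_1\partial_u$ on $\se$ and $\so$, this gives
\begin{align}\label{vertices}
\cV_{0,3}&=u_1(\se^3+3\se\so^2)\,,\qquad \cV_{1,1}=\frac1{12}\Big(u_1\se'+\frac{u_2}{u_1}\se\Big)\,,\nonumber\\
\cV_{0,4}&=\partial_\xi\big[u_1(\se^4+6\se^2\so^2+\so^4)\big]-u_1^2\so^4\,,\\
12\,\cV_{1,2}&=\frac{\partial_\xi^2[u_1(\se^2+\so^2)]}{u_1}-\Big(u_1\se'+\frac{u_2}{u_1}\se\Big)^2-\Big(u_1\so'+\frac{u_1}2\so+\frac{u_2}{u_1}\so\Big)^2.\nonumber
\end{align}

The degree bound allows seven monomials in $\cV_{2,0}$ (see also \cite{DY}). The three of top degree follow from \eqref{KW}. Three further conditions come from the genus-two Gaussian moments \cite{HZ},
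\begin{equation}
\cV_{2,1}[x^{2n}]=\frac{(n-1)(n-2)(n-3)(5n-2)}{1440}\;\se[x^{2n}]\,.
\end{equation}
The last condition is the absence of genus-two maps with two quartic vertices. The result is
\begin{equation}
\cV_{2,0}=\frac{u_4}{288u_1^2}-\frac{7u_2u_3}{480u_1^3}+\frac{u_2^3}{90u_1^4}-\frac{u_3}{480u_1}+\frac{u_2^2}{960u_1^2}-\frac{u_2}{480}-\frac{u_1^2}{2880}\,,
\end{equation}
which takes the correct Gaussian value $-1/240$.

\paragraph{Proof of \eqref{Gid}.}
We use the method of differential equations, as in \cite{BK,BKT2}. The derivative of $\Pi$ with respect to $u_0$ is a delta function at $u_0$. This gives $P=-\partial_{u_0}\log\det(1+\Pi K_\ell)$ and
\begin{equation}\label{rec}
G_{kl}'=G_{k+1,l}+G_{k,l+1}+G_{k0}G_{0l}\,,
\end{equation}
which contains \eqref{Gid1}.

The operator $\mathcal D=\partial_u\ee^{-u}\partial_u+\frac{1-\ell^2}4\ee^{-u}$ acts on $sJ_\ell(st)$ with eigenvalue $-t^2$, so it commutes with $K_\ell$. Therefore $[\mathcal D,G]=G[\mathcal D,\Pi]G$, where the commutator on the right is a Wronskian at $u_0$. Differentiating this kernel once in $u$, at $u=u'=u_0$, we get
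\begin{equation}
G_{30}-G_{12}-2G_{20}+G_{11}+G_{10}-\tfrac{1-\ell^2}4G_{00}=G_{11}G_{00}-G_{10}^2\,.
\end{equation}
Eliminating $G_{30}$, $G_{12}$, $G_{20}$ and $G_{10}$ by means of \eqref{rec} gives \eqref{Gid2}.

\paragraph{Proof of \eqref{dinit}.}
The function $p/\sqrt\xi=2\int\frac{dt}t\,\omega J_1(y\sqrt\xi\,t)J_1(yt)$ is symmetric in its two Bessel functions. Hence $p_1=\frac12(\theta+1)p_0$, which is the first relation.

Let $\tilde q=q-\cI^{(0)}w$. At $\xi=1$ the denominator $1+t^2$ of $\hat\rho_1$ cancels:
\begin{equation}
\tilde q_0=\frac\lambda2\int_0^\infty\frac{dt}t\,\omega\,(1+t^2)\hat\rho_0\hat\rho_1=w_0p_1-w_1p_0\,.
\end{equation}
This gives $\dot d_0=2p_1-p_0=\theta p_0$. Next, $\theta\hat\rho_1=-\frac12w_0\,ytJ_1(yt)$ implies $\tilde q_1=\theta\tilde q_0+w_0(\theta\cI^{(0)}-p_2)$. Substituting in $\dot d_1$, and using $\theta w_0=w_1=w_0(1+d_1)$, $\theta w_1=w_1+\frac\lambda4w_0$ and $d_2=\frac\lambda4-2d_1$, we obtain the third relation.

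\paragraph{Proof of \eqref{H123}.}
Equation \eqref{Chiodo} implies $\ch_k(\bE_{\cL^{-1}})=(-1)^{k+1}\ch_k(\bE_\cL)$. For rank at most two, the Chern classes $\gamma_i$ of $\bE_\cL$ and $\gamma_i'$ of $\bE_{\cL^{-1}}$ then obey
\begin{equation}
\gamma_1=\gamma_1'\,,\qquad \gamma_2+\gamma_2'=\gamma_1^2\,,\qquad \gamma_1\gamma_2=\gamma_1\gamma_2'=-6\ch_3\,,\qquad \gamma_2\gamma_2'=0\,.
\end{equation}
For $h\le3$ the only bundle of rank three is $\bE$ at $h=3$. It has weight $M^{-6}$ in the average, and we denote its Chern classes by $\lambda_i$. The average in \eqref{main} therefore equals
\begin{equation}\label{avg}
\Av\Big[1+\varrho\ch_1+\varrho^2\Big(\frac{\ch_1^2}2-3\ch_3\Big)\Big]+\frac{\varrho^3}{M^6}\,\Lambda\,,\qquad \Lambda=\lambda_3\Big(1+\frac{\lambda_1}2+\frac{\lambda_2}4\Big)\,,
\end{equation}
where $\ch_k=\ch_k(\bE_\cL)$.

Formula \eqref{Chiodo} depends on $\cL$ only at non-separating nodes, where we can use $\frac1M\sum_\alpha B_k(\alpha/M)=M^{-k}B_k(0)$. Let $\Delta_k=1-M^{-k}$, and let $\iota$ and $\iota'$ be the gluing maps from $\Mb_{h-1,3}$ and $\Mb_{h-2,5}$. Then
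\begin{align}\label{avch}
\Av[\ch_1]&=\lambda_1-\frac{\Delta_2}{24}\,\iota_*1\,,\qquad
\Av[\ch_3]=\ch_3(\bE)+\frac{\Delta_4}{1440}\,\iota_*(\psi_2^2-\psi_2\psi_3+\psi_3^2)\,,\nonumber\\
\Av\Big[\frac{\ch_1^2}2\Big]&=\lambda_2-\frac{\Delta_2}{24}\,\iota_*\lambda_1-\frac{\Delta_4}{480}\,\iota_*(\psi_2+\psi_3)+\frac{\Delta_2^2}{1152}\,\iota'_*1+\dots
\end{align}
The dots stand for two components joined at two nodes. These terms do not contribute, because $\mathsf c_{-1}(\bE)^2$ integrates to zero on $\Mb_{1,2}$ and $\Mb_{2,2}$ for dimensional reasons.

We need the following Hodge integrals \cite{Faber}, where each class is multiplied by the power of $\psi_1$ that gives the top degree:
\begin{align}
\Mb_{1,1}:&\quad(1,\lambda_1)\to(1,1)/24\,,\nonumber\\
\Mb_{2,1}:&\quad(1,\lambda_1,\lambda_2,\lambda_1\lambda_2)\to(5,12,7,2)/5760\,,\nonumber\\
\Mb_{2,2}:&\quad\psi_2^2\,(1,\lambda_1,\lambda_2,\lambda_1\lambda_2)\to(29,50,21,2)/5760\,,\\
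\Mb_{3,1}:&\quad(1,\lambda_1,\lambda_2,\lambda_3,\lambda_1\lambda_2,\lambda_1\lambda_3,\lambda_2\lambda_3,\lambda_1\lambda_2\lambda_3)\nonumber\\
&\qquad\to(35,147,205,93,345,82,24,8)/2903040\,.\nonumber
\end{align}
Define $[\gamma]_h=\int_{\Mb_{h,1}}\gamma\,\mathsf c_{-1}(\bE)^2/(1-\psi)$. Using $\lambda_1^2=2\lambda_2$, $\lambda_2^2=2\lambda_1\lambda_3$ and $\lambda_3^2=0$, we find
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
\toprule
$h$&$[1]_h$&$[\lambda_1]_h$&$[\lambda_2-3\ch_3(\bE)]_h$&$[\Lambda]_h$&$[\kappa_1]_h$\\
\midrule
1&$-\frac1{24}$&$\frac1{24}$&$0$&$0$&$\frac1{24}$\\
2&$\frac1{1152}$&$-\frac1{720}$&$\frac1{1440}$&$0$&$\frac1{640}$\\
3&$-\frac1{82944}$&$\frac1{46080}$&$-\frac1{53760}$&$\frac1{145152}$&\\
\bottomrule
\end{tabular}
\end{center}
The boundary terms follow from the string and dilaton equations. With $[1]_0=1$,
\begin{equation}
[\iota_*1]_h=[1]_{h-1}\,,\qquad[\iota_*\lambda_1]_h=[\lambda_1]_{h-1}\,,\qquad[\iota'_*1]_h=[1]_{h-2}\,,\qquad[\iota_*\psi_2]_h=(2h-2)[1]_{h-1}\,,
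\end{equation}
and, for $h\ge2$,
\begin{equation}
[\iota_*\psi_2\psi_3]_h=(2h-2)(2h-3)[1]_{h-1}\,,\qquad[\iota_*\psi_2^2]_h=[\kappa_1]_{h-1}+(2h-3)[1]_{h-1}\,.
\end{equation}
Inserting these values in \eqref{avg} and \eqref{avch} gives \eqref{H123}.

\section{Strong coupling expansions}\label{appB}

Here we derive \eqref{I2strong}, starting from the propagators. For a symbol with $1+\sigma\sim t^{2\beta}$ at small $t$, the expansion of the Bessel determinant \cite{BK,BKT1} gives
\begin{equation}\label{SAK}
-\partial_{u_0}\log\det(1+\Pi K_\ell)=-\mathsf aL+\frac{4\ell^2-1}{16}-\frac{4(\ell+\beta)^2-1}{16}\,\frac{L}{L+\varsigma}+O(L^{-3})\,,
\end{equation}
where $\mathsf a=\frac1{2\pi}\int_0^\infty dt\log(1+\sigma)$, and $\varsigma$ is the finite part of $-\frac1\pi\int_0^\infty\frac{dt}{t^2}\log(1+\sigma)$. We have $\beta=0$ in the untwisted sector and $\beta=-1$ in the twisted one. For $O^\tw$ the pole removes the trace mode, so that $\det(1+\Pi K_0)\propto L^2\det(1+\Pi K_2)$. Thus $O^\tw$ is given by \eqref{SAK} with $\ell=2$, minus one.

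In all four cases $P=-\mathsf aL+\mathsf b+O(1/L)$, with $\mathsf b=\frac14$ for $E^\tw$, $\mathsf b=-\frac14$ for $O^\tw$, and $\mathsf b=0$ otherwise. Equations \eqref{Gid} then give
\begin{align}
G_{01}&=-\tfrac12\mathsf a^2L^2+\mathsf a(\mathsf b-\tfrac14)L+O(1)\,,\nonumber\\
G_{11}&=(\mathsf z-\tfrac13\mathsf a^3)L^3+\mathsf a^2(\mathsf b-\tfrac14)L^2+O(L)\,,\\
G_{02}&=-(\mathsf z+\tfrac16\mathsf a^3)L^3+\tfrac12\mathsf a^2(\mathsf b-1)L^2+O(L)\,.\nonumber
\end{align}
The integration constant $\mathsf z$ is fixed by \eqref{edge}, through $\log\mathsf R=2\mathsf a\psi+8\mathsf z\psi^3+\dots$. To first order in $\mu$,
\begin{equation}
(\mathsf a,\mathsf z,\varsigma)^\un=\Big(\frac\mu{12},\,-\frac\mu{240},\,\mu\Big)\,,\qquad
(\mathsf a,\mathsf z,\varsigma)^\tw=\Big(\frac18-\frac\mu{24},\,-\frac1{768}+\frac{7\mu}{1920},\,\mu-4\log2\Big)\,.
\end{equation}
It follows that
\begin{equation}
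\Sigma=-\frac L4-\frac{\log2}{2L}+\mu\Big(-\frac L{12}+\frac1{4L}\Big)+O(L^{-2})\,,\qquad E^\un=-\frac{\mu L}{12}+O(L^{-1})\,,
\end{equation}
which determine $\mathsf C$ and $\mathsf D$, while
\begin{align}
\mathsf A&=\frac{L^3}{1024}+\frac{5L^2}{3072}+\mu\Big(-\frac{163L^3}{138240}+\frac{7L^2}{2304}\Big)+O(L)\,,\nonumber\\
\mathsf B&=\frac{L^2}{768}-\frac L{192}+\mu\Big(\frac{L^2}{192}-\frac{7L}{3456}\Big)+O(1)\,.
\end{align}
At $\mu=0$ these give $F_2=\frac{\lambda^{3/2}}{1024}+\frac\lambda{3072}+\dots$, in agreement with eq.~(1.8) of \cite{BKT2}.

We next consider the background. The function $d$ is annihilated by $\xi\partial_\xi^2+2\partial_\xi-\frac\lambda4$, and Bessel's equation gives
\begin{equation}\label{dode}
\Big(\xi\partial_\xi^2+2\partial_\xi-\frac\lambda4\Big)\dot d=\mathsf j+(\xi\partial_\xi^3p+2\partial_\xi^2p)\,d+(3\xi\partial_\xi^2p+2\partial_\xi p)\,\partial_\xi d+(2\xi\partial_\xi p-p)\,\partial_\xi^2d\,,
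\end{equation}
where
\begin{equation}
\mathsf j=\frac{y^3}{4\sqrt\xi}\int_0^\infty dt\,t\,\omega\,J_1(y\sqrt\xi\,t)\Big[\frac{I_0(y)}{I_1(y)}J_1(yt)-tJ_0(yt)\Big]\,.
\end{equation}
Together with \eqref{dinit}, this determines all the $\dot d_k$.

The remaining integrals contain $\omega$ times a product of two Bessel functions. We expand them by the Mellin--Barnes method, as in \cite{PRW,Pini}, and find
\begin{align}
\cI^{(0)}&=\frac y2+\frac14-\frac{\pi^2}6+\frac3{16y}+\frac{3(1+4\zeta(3))}{16y^2}+\frac{3(21+64\zeta(3))}{256y^3}+O(y^{-4})\,,\nonumber\\
p_0&=1-\frac2y+O(y^{-3})\,,\qquad p_1=\frac12-\frac1{2y}+O(y^{-3})\,,\nonumber\\
(p_2,p_3)&=\Big(-\frac y{12},\,\frac y{16}\Big)+O(y^{-1})\,,\qquad (p_4,p_5)=\Big(\frac{y^3}{240},\,-\frac{y^3}{64}\Big)+O(y)\,,\\
\mathsf j_0&=\frac{y^2}{24}+O(1)\,,\qquad \mathsf j_1=-\frac{y^3}{240}-\frac{y^2}{32}+O(y)\,,\qquad \mathsf j_2=-\frac{y^4}{480}+\frac{y^3}{120}+O(y^2)\,.\nonumber
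\end{align}
Equation \eqref{I1} then gives
\begin{equation}\label{I1strong}
\cI^{(1)}=-\frac{y^3}{128}+\frac{8\log2-1}{512}\,y+O(1)\,.
\end{equation}

To the accuracy required, $(\delta_0,\dots,\delta_4)=\big(1-\frac2y,\,-\frac12+\frac3{2y},\,-\frac y{12}+1,\,\frac{5y}{16},\,\frac{y^3}{240}\big)$, and the ingredients of \eqref{I2} are
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccc}
\toprule
$k$&$d_k$&$\dot d_k$&$F_{2,k}$&$\dot F_{2,k}$\\
\midrule
0&$1$&$\frac1y$&$\frac{3y^3}{2048}$&$-\frac{211y^3}{184320}$\\
1&$\frac y2-\frac34$&$\frac98$&$\frac{y^3}{512}+\frac{5y^2}{1536}$&$-\frac{y^3}{2160}+\frac{7y^2}{1536}$\\
2&$\frac{y^2}4-y$&$-\frac{y^2}{12}+\frac{13y}{12}$&$\frac{y^2}{768}-\frac{5y}{192}$&$\frac{11y^2}{2304}-\frac{251y}{11520}$\\
3&$\frac{y^3}8-\frac{15y^2}{16}$&$-\frac{5y^3}{48}+\frac{5y^2}4$&$-\frac y{96}+\frac1{40}$&$-\frac{11y}{960}+\frac{37}{960}$\\
4&$\frac{y^4}{16}-\frac{3y^3}4$&$-\frac{41y^4}{480}+\frac{219y^3}{160}$&$\frac1{144}$&$\frac1{144}-\frac1{48y}$\\
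\bottomrule
\end{tabular}
\end{center}
Therefore
\begin{equation}
\sum_{k=0}^4\big(\dot F_{2,k}d_k+F_{2,k}\dot d_k\big)=\frac{y^4}{2880}-\frac{y^3}{30720}+O(y^2)\,,\qquad d_1+3\Sigma=-\frac y4-\frac34+O(y^{-1})\,.
\end{equation}
Substituting these expressions and \eqref{I1strong} in \eqref{I2}, we arrive at \eqref{I2strong}.

\end{document}
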